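\documentclass[12pt,twoside]{amsart}

\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\title{The Free Tangent Structure over a Rig}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\weil}{\mathbf{Weil}}
\newcommand{\peil}{\mathbf{Weil}_1}
\newcommand{\teil}{\mathbf{Weil}_{\mathrm t}}
\newcommand{\set}{\mathbf{Set}}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\ce}{\mathcal E}
\newcommand{\cd}{\mathcal D}
\newcommand{\bn}{\mathbb N}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
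\newcommand{\fm}{\mathfrak m}
\newcommand{\ra}{\rightarrow}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

Leung classified tangent structures as the actions of a category $\peil$ of Weil algebras over $\bn$. We classify the tangent structures with scalars in an arbitrary commutative rig $k$, including Rosick\'y's ($k=\bz$). The classifying category is full in the category of Weil algebras exactly when $k$ has no zero sums and no zero divisors. For every other $k$, in particular for $\bz$ and $\br$, the literal analogue of Leung's theorem is false.

We then ask when a tangent structure determines an action of \emph{all} Weil algebras. Over a field of characteristic zero we prove that it does, uniquely, as soon as each map $T^2X\ra TX\times_XTX$ has a section. Neither hypothesis can be dropped.

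\tableofcontents

\section{Introduction}

The tangent bundle of a smooth manifold belongs to a larger family of bundles, one for each real Weil algebra \cite{kms}. Synthetic differential geometry \cite{kock} works with the whole family. A tangent structure retains only the functor $T$ and a few natural transformations, the fibres of $T$ being abelian groups for Rosick\'y \cite{rosi} and commutative monoids for Cockett and Cruttwell \cite{cocr}.

Leung \cite{free,leung} related the two approaches. He showed that a tangent structure on $\cm$, in the sense of \cite{cocr}, amounts to a strong monoidal functor $\peil\ra\End(\cm)$ preserving certain limits, where $\peil$ is a full subcategory of the Weil algebras over $\bn$. Garner \cite{garner} extended this to an equivalence of 2-categories, and Bauer, Burke and Ching \cite{bbc} built their tangent $\infty$-categories on it. This leaves two things to be desired: other coefficients, and the other Weil algebras.

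As to coefficients, it is suggested in \cite[2.4 and 5.5]{free} that $\bz$ should give Rosick\'y's structures, and that over $\bz$ or $\br$ one need only add generators for the scalars. There is an obstacle. The element
\begin{displaymath}
z_1(z_3+z_4)+z_2(z_3-z_4)\ \in\ \bz[z_1,z_2,z_3,z_4]/(z_1^2,z_2^2,z_3^2,z_4^2)
\end{displaymath}
has square zero, so it ought to give a transformation $T\Rightarrow T^4$. We shall see that a tangent structure with negatives need not have such a transformation. The reason is that the square vanishes only through cancellation.

We therefore introduce the subcategory $\teil(k)$ of $\peil(k)$ whose maps respect the relations term by term. \textbf{Theorem \ref{classify}} says that, for every commutative rig $k$, a $k$-linear tangent structure on $\cm$ amounts to a strong monoidal functor
\begin{displaymath}
\Phi\colon\teil(k)\ra\End(\cm)
\end{displaymath}
preserving the same limits as before. Leung's theorem is the case $k=\bn$, and is an ingredient of the proof. \textbf{Theorem \ref{sharp}} determines exactly when $\teil(k)$ can be replaced by $\peil(k)$.

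As to the other Weil algebras, one would like every tangent structure to extend to all of them. The example above rules this out, even over $\br$. However, \textbf{Theorem \ref{allweil}} shows that over a field of characteristic zero one further condition is enough. If each $T^2X\ra TX\times_XTX$ has a section, for instance if each object admits a connection, then $\Phi$ extends uniquely to all Weil algebras, and the extension preserves all finite connected limits. No completeness is required of $\cm$. This fails in every positive characteristic.

These results bear on the question, raised with some scepticism in \cite{garner}, of embedding tangent categories into the microlinear objects of a model of synthetic differential geometry. We obtain an $\br$-linear tangent category that has not even a faithful tangent functor into any such category. On the other hand, the categories of Theorem \ref{allweil} embed fully into the microlinear objects of a topos satisfying the Kock--Lawvere axiom.

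The closest precedents for Theorem \ref{allweil} concern manifolds, where charts are available: Bertram \cite{bertram} linearises iterated tangent bundles by multilinear connections, and Bertram and Souvay \cite{beso} construct Weil functors over general base rings. Our proof also borrows the small extension arguments of Schlessinger \cite{schl}. An enlargement $\weil_\infty$ of $\peil$ appears in Leung's thesis \cite{thesis}; we know that work only in summary and make no use of it.

\section{Tangent Structure}

Throughout, $k$ is a commutative rig with $1\neq0$. Limits in $\End(\cm)$ are always pointwise, and $\End(\cm)$ is monoidal under composition.

\subsection{Tangent structure with scalars}

We use the notation of \cite{free}. A \emph{tangent structure} $(T,p,\eta,+,l,c)$ on $\cm$ has a functor $T\colon\cm\ra\cm$ and a transformation $p\colon T\Rightarrow1$ whose pullback powers $T^{(n)}$ exist and are preserved by each $T^m$. The transformations $\eta\colon1\Rightarrow T$ and $+\colon T^{(2)}\Rightarrow T$ make $p$ a bundle of commutative monoids. The transformations $l\colon T\Rightarrow T^2$ and $c\colon T^2\Rightarrow T^2$ give morphisms of such bundles $(l,\eta)\colon p\ra Tp$ and $(c,\id)\colon Tp\ra pT$, and satisfy
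\begin{gather*}
c^2=\id,\qquad c\circ l=l,\qquad Tl\circ l=lT\circ l,\\
Tc\circ cT\circ Tc=cT\circ Tc\circ cT,\qquad cT\circ Tc\circ lT=Tl\circ c.
\end{gather*}
Finally, $(T+)\circ(l\times_T\eta T)\colon T^{(2)}\Rightarrow T^2$ is the equaliser of $Tp$ and $\eta\circ p\circ Tp$.

\begin{definition}
A \emph{$k$-linear tangent structure} is a tangent structure together with natural transformations $\sigma_a\colon T\Rightarrow T$ for $a\in k$, such that
\begin{itemize}
\item $p\circ\sigma_a=p$, and $\eta$, $+$ and the $\sigma_a$ make $p$ a bundle of $k$-modules;
\item $l$ and $c$ are linear: $l\circ\sigma_a=T\sigma_a\circ l$ and $c\circ T\sigma_a=\sigma_aT\circ c$.
\end{itemize}
\end{definition}

Since $c\circ l=l$, we also have $l\circ\sigma_a=\sigma_aT\circ l$.

A \emph{tangent functor} will mean a strong one: a functor $H$ preserving the limits above, with an isomorphism $HT\cong TH$ compatible with $p,\eta,+,l,c$. It is \emph{$k$-linear} if this isomorphism is also compatible with each $\sigma_a$.

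\begin{remark}
An $\bn$-linear tangent structure is just a tangent structure. Additive maps preserve negatives, so a $\bz$-linear one is a tangent structure in Rosick\'y's sense, and every tangent functor between two such is $\bz$-linear. Our scalars are external; for scalars from a ring object of $\cm$, see \cite{aibl}.
\end{remark}

\subsection{Split tangent structure}

\begin{definition}
An object $X$ is \emph{split} if
\begin{displaymath}
q_X=(Tp_X,p_{TX})\colon T^2X\ra T^{(2)}X
\end{displaymath}
has a section. A tangent structure is \emph{split} if every object is.
\end{definition}

The sections need be neither natural nor linear.

\begin{example}
A horizontal connection on the tangent bundle \cite{conn} is in particular such a section, so paracompact smooth manifolds form a split tangent category. Every Cartesian differential category is split, as there $q_X$ is a projection $X^4\ra X^3$.
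\end{example}

\section{Weil Algebras}

\subsection{Basic concepts}

A \emph{Weil algebra} is an augmented commutative $k$-algebra $A$, free of finite rank as a module, whose augmentation ideal $\fm_A$ is nilpotent. These form a category $\weil(k)$, with zero object $k$ and coproduct $\otimes$. Put
\begin{displaymath}
W^n=k[x_1,\dots,x_n]/(x_ix_j\mid i\leq j),\qquad W=W^1,\qquad W^0=k,
\end{displaymath}
and write $nW$ for the $n$-fold tensor power of $W$, which we call a \emph{cube}.

Let $\peil(k)$ be the strict monoidal category whose objects are the formal tensor products $W^{n_1}\otimes\dots\otimes W^{n_r}$, with $r\geq0$ and $n_j\geq1$, and whose maps are all the augmented homomorphisms. We call the factors the \emph{blocks} of the object. (The preprint \cite{free} also discusses the algebras of arbitrary cographs. Our choice of objects is that of \cite{garner}.)

We shall need the augmentation $\epsilon\colon W\ra k$, the unit $\eta\colon k\ra W$, the flip $c\colon2W\ra2W$, and the following maps.
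\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Map} & \textbf{Action on generators}\\
\hline
$+\colon W^2\ra W$ & $x_1,x_2\mapsto x$\\
$l\colon W\ra2W$ & $x\mapsto y_1y_2$\\
$v\colon W^2\ra2W$ & $x_1\mapsto y_1y_2$,\quad $x_2\mapsto y_2$\\
$q\colon2W\ra W^2$ & $y_1\mapsto x_1$,\quad $y_2\mapsto x_2$\\
\hline
\end{tabular}
\end{center}

\begin{definition}
The \emph{tangent limits} are the cones obtained by applying some functor $A\otimes-\otimes B$, with $A,B\in\peil(k)$, either to the cone exhibiting $W^n$ as a pullback power of $\epsilon$, or to the equaliser
\begin{equation*}
\xymatrix@C+1em{
W^2 \ar[r]^{v} & 2W \ar@<.5ex>[rr]^{W\otimes\epsilon} \ar@<-.5ex>[rr]_{\eta\circ(\epsilon\otimes\epsilon)} & & W.}
\end{equation*}
\end{definition}

Keeping one generator in each block of $B$ and killing the others gives a map from $B$ to a cube, called a \emph{cube projection}. By iterating pullback powers, $B$ is a limit of cubes. In particular, a functor that preserves tangent limits takes the cube projections of $B$ to a jointly monic family.

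\subsection{The classification over $\bn$}

Part (1) below is \cite[Theorem 14.1]{leung}, in the form given in \cite[Section 2]{garner}. Part (2) is proved in \cite[Section 3]{garner}.

\begin{theorem}[Leung, Garner]\label{known}
\leavevmode
\begin{enumerate}
\item A strong monoidal functor $\Phi\colon\peil(\bn)\ra\End(\cm)$ preserving tangent limits gives a tangent structure $(\Phi W,\Phi\epsilon,\Phi\eta,\Phi+,\Phi l,\Phi c)$. Every tangent structure arises from such a $\Phi$, unique up to isomorphism, which may be taken strict monoidal with $\Phi(W^n)=T^{(n)}$.
\item Tangent functors and their transformations correspond to the maps and transformations of the resulting actions. In particular, for a tangent functor $H$ the isomorphism $HT\cong TH$ extends to isomorphisms $H\Phi(A)\cong\Phi(A)H$, natural in $A$ and compatible with $\otimes$.
\end{enumerate}
\end{theorem}

\section{The morphisms of $\teil$}

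\subsection{Termwise maps}

A \emph{monomial} of $B\in\peil(k)$ is a non-empty product of generators from distinct blocks; the monomials form a basis of $\fm_B$. Two monomials \emph{meet} if some block contributes a generator to both, that is, if their product is zero.

A map $f\colon A\ra B$ is given on generators by $f(x)=\sum_Uf_{x,U}U$. The \emph{terms} of $f$ are the pairs $(x,U)$ with $f_{x,U}\neq0$. These are the coloured circles of \cite[5.1]{free}.

\begin{definition}
The map $f$ is \emph{termwise} if $U$ meets $U'$ whenever $(x,U)$ and $(x',U')$ are terms of $f$ with $x$ and $x'$ in the same block (possibly equal).
\end{definition}

Any choice of coefficients satisfying this condition defines a homomorphism. The condition is Leung's description by cliques of the maps over the Boolean rig \cite[5.2]{free}, imposed here on the support of $f$.

\begin{definition}
The rig $k$ is \emph{positive} if $a+b=0$ implies $a=b=0$, and $ab=0$ implies $a=0$ or $b=0$.
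\end{definition}

Over a positive rig every map is termwise. Indeed, if $(x,U)$ and $(x',U')$ are terms and $U$ does not meet $U'$, then $UU'$ has a non-zero coefficient in $f(x)f(x')$.

\begin{nota}
Let $K$ be the rig of finite formal sums of symbols $[a]$, for $a\in k$, with $[a][b]=[ab]$. It is positive (note that $[0]\neq0$), and contains $\bn$ via $1=[1]$. We denote by a bar both the homomorphism $K\ra k$, $[a]\mapsto a$, and the functor $\peil(K)\ra\peil(k)$ it induces.
\end{nota}

\begin{proposition}\label{subcat}
The termwise maps form a monoidal subcategory $\teil(k)$ of $\peil(k)$, namely the image of $\peil(K)$. The tangent limits are limits in $\teil(k)$.
\end{proposition}

\begin{proof}
A map $f$ over $K$ is termwise, and each term of $\bar f$ is a term of $f$. Conversely, a termwise map over $k$ has a \emph{standard lift}, obtained by replacing each non-zero coefficient $a$ by $[a]$. So the termwise maps are the image of a monoidal functor that is the identity on objects.

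The tangent limits are limits of augmented algebras, so it remains to see that the induced maps are termwise. Take two terms of a map into $A\otimes W^n\otimes B$. Either they both survive in one of the $n$ projections, or they contain different generators of $W^n$ and therefore meet. Thus the map is termwise if its projections are. For the equaliser, $A\otimes v\otimes B$ takes distinct monomials to distinct monomials, and two monomials meet exactly when their images do.
\end{proof}

\subsection{Maps that are not termwise}

\begin{proposition}\label{exotic}
Suppose $k$ is not positive. Then there are a map $e\colon W\ra nW$ and a termwise map $j\colon nW\ra B$ such that $je$ is termwise, but $je\neq je'$ for every termwise $e'$.
\end{proposition}

\begin{proof}
There are non-zero $a,b\in k$ with $ab=0$ or with $a+b=0$. Take respectively
\begin{align*}
n&=2, & e(x)&=az_1+bz_2;\\
n&=4, & e(x)&=z_1z_3+z_1z_4+bz_2z_3+az_2z_4.
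\end{align*}
The squares are $2ab\,z_1z_2$ and $2(a+b)z_1z_2z_3z_4$, so $e$ is a homomorphism. Let $j=q\otimes(n-2)W$, which imposes $z_1z_2=0$. Each monomial of $e(x)$ contains exactly one of $z_1,z_2$, so it survives under $j$, and $je$ is termwise. If $je'=je$, then $e'$ has all the terms of $e$. These include $z_1$ and $z_2$ in the first case, and $z_1z_3$ and $z_2z_4$ in the second, which do not meet in $nW$.
\end{proof}

\subsection{Construction of maps}

We single out three kinds of termwise map.
\begin{itemize}
\item A \emph{fold} is a tensor product of maps $W^m\ra W^n$, with $m\geq0$, that send generators to generators. Folds compose, and send monomials to monomials.
\item A termwise map is \emph{simple} if its non-zero coefficients are all $1$ and each generator of its codomain occurs in exactly one term.
\item A \emph{weighting} $w$ of $B$ assigns a scalar $w(z)$ to each generator. It gives a \emph{diagonal} map $D_w\colon B\ra B$, $z\mapsto w(z)z$. We write $w(U)$ for the product of the weights in a monomial $U$.
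\end{itemize}
Folds and simple maps are defined over $\bn$. The next proposition is Leung's device of splitting vertices \cite[5.3.5]{free}, with weights added.

\begin{proposition}\label{factor}
Let $(x_s,U_s,a_s)_{s\in S}$ be a finite family, with $x_s$ a generator of $A$, $U_s$ a monomial of $B$ and $a_s$ a scalar. Suppose $U_s$ meets $U_t$ whenever $x_s$ and $x_t$ lie in the same block. Then the map $f(x)=\sum_{x_s=x}a_sU_s$ factors as
\begin{equation*}
\xymatrix@C+1em{A\ar[r]^g & \tilde B\ar[r]^{D_w} & \tilde B\ar[r]^{\Sigma} & B}
\end{equation*}
where $g$ is simple, $\Sigma$ is a fold, neither depends on the $a_s$, and each weight is $1$ or one of the $a_s$. In particular, every map over $\bn$ has the form $\Sigma g$.
\end{proposition}

\begin{proof}
Give $\tilde B$ a generator $(z,s)$ for each $s\in S$ and each generator $z$ in $U_s$, and group these into blocks according to the block of $z$. Put
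\begin{displaymath}
\tilde U_s=\prod_{z\text{ in }U_s}(z,s),\qquad g(x)=\sum_{x_s=x}\tilde U_s,\qquad\Sigma(z,s)=z.
\end{displaymath}
As $\tilde U_s$ meets $\tilde U_t$ exactly when $U_s$ meets $U_t$, the map $g$ is simple. Give the first generator of $\tilde U_s$ the weight $a_s$, and the others weight $1$. Over $\bn$ we can repeat terms so that every $a_s$ is $1$.
\end{proof}

\section{Linking back to Tangent Structure}

\subsection{Constructing a functor $\Phi\colon\teil(k)\ra\End(\cm)$}

\begin{theorem}\label{classify}
Let $k$ be any commutative rig. Up to isomorphism, $k$-linear tangent structures on a category $\cm$ correspond to strong monoidal functors
\begin{displaymath}
\Phi\colon\teil(k)\ra\End(\cm)
\end{displaymath}
that preserve tangent limits. In particular, $\teil(\bz)$ classifies Rosick\'y's tangent structures.
\end{theorem}

We call $\Phi$ the \emph{classifying functor} of the structure.

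\begin{proof}
Given $\Phi$, its composite with $\peil(\bn)\ra\teil(k)$ gives a tangent structure by Theorem \ref{known}. Put $\sigma_a=\Phi(x\mapsto ax)$. The equations required of the $\sigma_a$ already hold in $\teil(k)$. The resulting structure determines $\Phi$, up to isomorphism, on the maps defined over $\bn$. It then determines $\Phi$ on diagonal maps, which are tensor products of pullback products of maps $x\mapsto ax$. By Proposition \ref{factor} it determines $\Phi$ altogether.

Conversely, take a $k$-linear tangent structure, and let $\Phi\colon\peil(\bn)\ra\End(\cm)$ be the strict monoidal functor of Theorem \ref{known}. We extend it to $\peil(K)$, and then show that the extension descends to $\teil(k)$.

\subsubsection{Step 1: Scalars and folds}
For a $k$-valued weighting $w$ of $B$, let $\sigma_w\colon\Phi B\Rightarrow\Phi B$ be the horizontal composite, over the blocks of $B$, of the transformations
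\begin{displaymath}
\sigma_{w(z_1)}\times_1\dots\times_1\sigma_{w(z_n)}\colon T^{(n)}\Rightarrow T^{(n)}.
\end{displaymath}
Then $\sigma_w\sigma_{w'}=\sigma_{ww'}$ and $\sigma_1=\id$. For a fold $\Sigma\colon\tilde B\ra B$ we have
\begin{equation}\label{foldrule}
\sigma_w\,\Phi(\Sigma)=\Phi(\Sigma)\,\sigma_{w\circ\Sigma}.
\end{equation}
It is enough to check this for one block. There each component of $\Phi(\Sigma)\colon T^{(m)}\Rightarrow T^{(n)}$ is a finite, possibly empty, sum of projections, and each $\sigma_a$ preserves such sums.

\subsubsection{Step 2: Scalars and simple maps}
Let $g\colon A\ra B$ be simple, and let $u$ and $w$ be $k$-valued weightings of $A$ and $B$. We claim that $\sigma_w\Phi(g)\sigma_u$ depends on $u$ and $w$ only through the products $u(x)w(U)$, for $(x,U)$ a term of $g$.

It suffices to show this after composing with $\Phi(\pi)$ for each cube projection $\pi$ of $B$. We have $\Phi(\pi)\sigma_w=\sigma_{w'}\Phi(\pi)$, where $w'$ is the restriction of $w$. Let $(x_1,U_1),\dots,(x_s,U_s)$ be the terms of $g$ that survive in $\pi g$. The $U_i$ are disjoint monomials of a cube, so no two of them meet, and so the $x_i$ lie in distinct blocks. Listing them in the order of their blocks, we get
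\begin{displaymath}
\pi g=h\pi',\qquad h=\tau\circ(l_{m_1}\otimes\dots\otimes l_{m_s}\otimes\eta\otimes\dots\otimes\eta).
\end{displaymath}
Here $\pi'\colon A\ra sW$ keeps the $x_i$ and kills the other generators, $l_m\colon W\ra mW$ sends $x$ to the product of all the generators, and $\tau$ is a permutation.

Now move the scalars to the middle. The permutation $\tau$ is a composite of flips, and by linearity of $c$ it just permutes weights. The unit absorbs weights, as $\sigma_a\eta=\eta$. From $l_m=(l_{m-1}\otimes W)l$ and the two forms of linearity of $l$, induction gives $\sigma_{(b_1,\dots,b_m)}\Phi(l_m)=\Phi(l_m)\sigma_{b_1\cdots b_m}$. Lastly $\pi'$ restricts weights, as $p\sigma_a=p$. Hence
\begin{displaymath}
\Phi(\pi)\,\sigma_w\Phi(g)\sigma_u=\Phi(h)\,\sigma_{u'}\,\Phi(\pi'),\qquad u'(x_i)=u(x_i)w(U_i),
\end{displaymath}
which proves the claim.

\subsubsection{Step 3: Extending to $\peil(K)$}
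For a $k$-valued weighting $w$, write $[w]$ for the $K$-valued weighting $z\mapsto[w(z)]$. Let $f$ be a map over $K$. Expanding its coefficients as sums of symbols, Proposition \ref{factor} gives $f=\Sigma D_{[w]}g$ with $g$ simple and $\Sigma$ a fold. Define
\begin{displaymath}
\Phi(f)=\Phi(\Sigma)\,\sigma_w\,\Phi(g).
\end{displaymath}

We check that every factorisation of this form gives the same result. Since $K$ is the free commutative monoid on the symbols, the family of triples $(x,\Sigma U,w(U))$, indexed by the terms $(x,U)$ of $g$, is determined by $f$ up to reindexing. The generators of the codomain of $g$ correspond to the pairs consisting of a term $(x,U)$ and a generator in $\Sigma U$. So if also $f=\Sigma'D_{[w']}g'$, there is an invertible fold $\tau$ with $g'=\tau g$ and $\Sigma=\Sigma'\tau$, such that $w$ and $w'\circ\tau$ have the same product on each term of $g$. By (\ref{foldrule}) and Step 2,
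\begin{displaymath}
\Phi(\Sigma')\sigma_{w'}\Phi(g')=\Phi(\Sigma)\sigma_{w'\circ\tau}\Phi(g)=\Phi(\Sigma)\sigma_w\Phi(g).
\end{displaymath}

This definition agrees with the old one on maps over $\bn$, sends $D_{[w]}$ to $\sigma_w$, and respects $\otimes$. Maps of these two kinds generate $\peil(K)$, so for functoriality it suffices to prove $\Phi(hf)=\Phi(h)\Phi(f)$ when $h$ is of one of these kinds. If $h=D_{[u]}$, then $hf=\Sigma D_{[(u\circ\Sigma)w]}g$, and we apply (\ref{foldrule}).

If $h$ is defined over $\bn$, write $h\Sigma=\Sigma'g'$ and then $g'g=\Sigma''g''$, with $g',g''$ simple and $\Sigma',\Sigma''$ folds. Since $g'$ is simple, there is a weighting $w'$ with $w'(U)=w(x)$ for each term $(x,U)$ of $g'$. Then $g'D_{[w]}=D_{[w']}g'$, and $\Phi(g')\sigma_w=\sigma_{w'}\Phi(g')$ by Step 2. Therefore $hf=\Sigma'\Sigma''D_{[w'\circ\Sigma'']}g''$, and
\begin{align*}
\Phi(h)\Phi(f)&=\Phi(\Sigma')\Phi(g')\sigma_w\Phi(g)
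=\Phi(\Sigma')\sigma_{w'}\Phi(\Sigma'')\Phi(g'')\\
&=\Phi(\Sigma'\Sigma'')\sigma_{w'\circ\Sigma''}\Phi(g'')=\Phi(hf).
\end{align*}

\subsubsection{Step 4: Descending to $\teil(k)$}
Let $\alpha=[a_1]+\dots+[a_n]\in K$, with $n\geq0$. The map $x\mapsto\alpha x$ of $W$ has a factorisation through $W^n$, which shows that $\Phi$ sends it to the fibrewise sum $\sigma_{a_1}+\dots+\sigma_{a_n}$. By the module axioms this is $\sigma_{\bar\alpha}$. Using projections and tensor products, it follows that $\Phi(D_\omega)=\sigma_{\bar\omega}$ for every $K$-valued weighting $\omega$.

Now let $f$ be a map over $K$, and let $f'$ be the standard lift of $\bar f$. Each term of $f'$ is a term of $f$. Apply Proposition \ref{factor} to the terms of $f$, first with the coefficients of $f$ and then with those of $f'$. This gives $f=\Sigma D_\omega g$ and $f'=\Sigma D_{\omega'}g$ with $\bar\omega=\bar\omega'$. So $\Phi(f)=\Phi(f')$, which depends only on $\bar f$.

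By Proposition \ref{subcat}, $\Phi$ descends to a strict monoidal functor on $\teil(k)$. It preserves tangent limits because these are defined over $\bn$, and it induces the given structure.
\end{proof}

\begin{corollary}\label{freeness}
The $k$-linear tangent functors are the maps of $\teil(k)$-actions. The category $\teil(k)$, with $T=W\otimes-$, is the free $k$-linear tangent category on one object.
\end{corollary}

\begin{proof}
The isomorphisms of Theorem \ref{known}(2) commute with the diagonal maps exactly when $H$ is $k$-linear. By Proposition \ref{factor} they are then natural for all termwise maps. The action of a monoidal category on itself is the free action on one object, and here it preserves tangent limits by Proposition \ref{subcat}.
\end{proof}

\subsection{When the full category can be used}

Call a functor $\teil(k)\ra\set$ a \emph{model} if it preserves tangent limits. The models form a full subcategory $\ce$ of the functor category; for $k=\bn$ it is the base of enrichment used in \cite{garner}. By Theorem \ref{classify}, the formula $\Phi(A)F=F(-\otimes A)$ gives $\ce$ a $k$-linear tangent structure.

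\begin{theorem}\label{sharp}
The following are equivalent.
\begin{enumerate}
\item The rig $k$ is positive.
\item $\teil(k)=\peil(k)$.
\item The classifying functor of every $k$-linear tangent structure extends to a functor on $\peil(k)$.
\item Every small $k$-linear tangent category has a faithful $k$-linear tangent functor to one whose classifying functor extends to $\peil(k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have seen that (1) implies (2), and clearly (2) implies (3) and (3) implies (4). Suppose $k$ is not positive, and take $e$ and $j\colon nW\ra B$ from Proposition \ref{exotic}.

The representable $F=\teil(k)(W,-)$ is a model by Proposition \ref{subcat}. The constant functor $\Omega$ at $\{0,1\}$ is a model because tangent limits are connected. Let $\cm$ be the full subcategory of $\ce$ on $\Omega$ and the objects $\Phi(A)F$. It is small and closed under each $\Phi(A)$, so it is a $k$-linear tangent category.

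Any function $F(B)\ra\{0,1\}$ gives a map $\Phi(B)F\ra\Omega$, by composition with the maps $F(A\otimes B)\ra F(B)$ induced by augmentations. Let $\chi$ be the map given by the indicator function of the image of $F(j)$, and $\chi'$ the one given by the constant $1$. Then
\begin{displaymath}
\chi\circ\Phi(j)_F=\chi'\circ\Phi(j)_F,\qquad\text{but}\qquad\chi\circ\Phi(je)_F\neq\chi'\circ\Phi(je)_F.
\end{displaymath}
For the inequality, evaluate at $\id_W\in F(W)$ and note that $je$ is not in the image of $F(j)$.

Let $H\colon\cm\ra\cn$ be a $k$-linear tangent functor, where the classifying functor of $\cn$ extends to a functor $\Psi$ on $\peil(k)$. Since $\Psi(je)=\Psi(j)\Psi(e)$, Corollary \ref{freeness} shows that $H\Phi(je)_F$ factors through $H\Phi(j)_F$. So $H$ identifies the two unequal maps above, and is not faithful.
\end{proof}

\begin{corollary}
There is a small $\br$-linear tangent category with no faithful tangent functor to the microlinear objects of any model of synthetic differential geometry.
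\end{corollary}

\begin{proof}
The microlinear objects carry a Rosick\'y tangent structure \cite[Section 5]{cocr}. It is induced by $A\mapsto(-)^{\spec A}$, which is defined on all of $\peil(\bz)$. Take $\cm$ as above with $k=\br$, $a=-1$ and $b=1$. Then $e$ and $j$ are defined over $\bz$. Every tangent functor is $\bz$-linear, so the last paragraph of the proof applies.
\end{proof}

\section{Smooth Models}

From now on $k$ is a field, and we omit it from the names of our categories. To go beyond $\teil$ we first study functors with values in sets.

\subsection{Tangent spaces}

\begin{definition}
A model $F$ is \emph{smooth} if $F(A\otimes q)$ is surjective for all $A\in\teil$.
\end{definition}

\begin{example}
For a vector space $V$, let $\widehat V(A)=V\otimes\fm_A$. This functor is defined on all of $\weil$, and preserves surjections and finite connected limits. Its restriction to $\teil$, also written $\widehat V$, is a smooth model.
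\end{example}

Call a set-valued functor on $\teil$ or $\weil$ \emph{pointed} if its value at $k$ is a point. Since $k$ is a zero object, every functor $F$ is a coproduct of pointed ones, namely its fibres over the elements of $F(k)$. It preserves a given connected limit or surjection exactly when each fibre does. A natural transformation consists of a function on these base points together with a transformation on each fibre.

\begin{nota}
Let $F$ be a model and $P\in F(A)$. We write $T_P$ for the fibre of $F(A\otimes W)\ra F(A)$ over $P$. It is a vector space, and both termwise maps and maps of models induce linear maps between these spaces. If $z_i$ generates a factor $W$ of $A$, then $P|i$ denotes the image of $P$ on setting $z_i=0$. We permute tensor factors freely, and write $SW$ for the cube with generators $x_s$ indexed by a finite set $S$. An injection $S'\ra S$ gives a \emph{restriction} $SW\ra S'W$, which kills the generators outside its image.
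\end{nota}

\begin{proposition}\label{exact}
Let $F$ be a smooth model, and let $P\in F(A\otimes W)$ lie over $\bar P\in F(A)$. There is an exact sequence
\begin{displaymath}
0\longrightarrow T_{\bar P}\xrightarrow{\ \lambda\ }T_P\xrightarrow{\ \rho\ }T_{\bar P}\longrightarrow0,
\end{displaymath}
natural in $A$ and $F$, where $\rho$ is induced by $A\otimes\epsilon$.
\end{proposition}

\begin{proof}
Let $z$ generate the given factor $W$ and $y$ the new one, and read $v$ as $x_1\mapsto yz$, $x_2\mapsto z$. For $Y\in T_{\bar P}$ the pair $(Y,P)$ is a point of $F(A\otimes W^2)$. Put $\lambda(Y)=F(A\otimes v)(Y,P)$. Setting $y=0$ recovers $P$, so $\lambda(Y)\in T_P$, and preservation of the equaliser says that $\lambda$ is a bijection onto $\ker\rho$.

The map $v$ turns scaling of $x_1$ into scaling of $y$, so $\lambda$ respects scalars. For additivity, use the termwise map $W^3\ra W^2\otimes W$ sending the three generators to $yz$, $y'z$ and $z$. Apply it to $(Y,Y',P)$. The two projections of the result are $\lambda(Y)$ and $\lambda(Y')$, and its image under $+$ is $\lambda(Y+Y')$. Finally, $\rho$ is onto because $(Y,P)$ lifts along $F(A\otimes q)$.
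\end{proof}

\begin{proposition}\label{fill}
Let $F$ be a smooth model and $S$ a non-empty finite set. Any family of points of $F(S'W)$, for the proper subsets $S'\subset S$, that is compatible with restriction comes from a point of $F(SW)$.
\end{proposition}

\begin{proof}
Let $|S|=n+1$ and treat the last generator as the tangent direction. We are given $P\in F(nW)$ and vectors $Q_i\in T_{P|i}$ for $1\leq i\leq n$, with $Q_i|j=Q_j|i$. We want $Q\in T_P$ with $Q|i=Q_i$ for all $i$.

We use induction on $n$, taking $Q=0$ when $n=0$. Since $\rho$ is onto, $Q_n$ lifts to $T_P$. Subtracting the restrictions of such a lift, we may suppose $Q_n=0$. For $i<n$ we then have $Q_i|n=0$, so $Q_i=\lambda(Y_i)$ with $Y_i\in T_{P|n|i}$. As $\lambda$ is natural and injective, $Y_i|j=Y_j|i$. By induction there is $Y\in T_{P|n}$ with $Y|i=Y_i$, and $Q=\lambda(Y)$ will do.
\end{proof}

The next statement is a form of the familiar fact that the bracket of a vector field with itself vanishes.

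\begin{proposition}\label{symm}
Suppose $2\neq0$ in $k$. Let $F$ be a smooth model, and let $P\in F(A\otimes2W)$ satisfy $P|1=P|2$ in $F(A\otimes W)$. Then $P$ is fixed by the flip $c$.
\end{proposition}

\begin{proof}
Write $u=P|1$. Any four points $R_{ij}\in F(A\otimes2W)$, for $i,j\in\{1,2\}$, having both restrictions equal to $u$, assemble into a point $R$ of $F(A\otimes W^2\otimes W^2)$. Apply the difference map $W^2\ra W$ in both factors to get
\begin{displaymath}
\nabla R=(R_{11}-_1R_{21})-_2(R_{12}-_1R_{22}),
\end{displaymath}
where $-_i$ is subtraction in the direction $z_i$. By symmetry $c\nabla R=\nabla R'$, where $R'_{ij}=cR_{ji}$. Both restrictions of $\nabla R$ are $u-u=0$. So by Proposition \ref{exact} it has the form $F(A\otimes v)(Y,0)=F(A\otimes l)(Y)$, and is fixed by $c$. Thus $\nabla R=\nabla R'$.

Put $Q=cP$, and take $R_{11}=R_{12}=R_{21}=P$ and $R_{22}=Q$. We obtain
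\begin{displaymath}
(P-_1P)-_2(P-_1Q)=(Q-_1Q)-_2(Q-_1P).
\end{displaymath}
Since $P-_1P=Q-_1Q$, it follows that $P-_1Q=Q-_1P$, and so $P=Q$.
\end{proof}

\subsection{Coordinates}

Fix a basis $(e_i)_{i\in I}$ of a vector space $V$. A \emph{coherent family} in a model $F$ assigns a point $P_\alpha\in F(SW)$ to each finite set $S$ and each function $\alpha\colon S\ra I$, so that restriction along any injection $\iota\colon S'\ra S$ takes $P_\alpha$ to $P_{\alpha\iota}$.

\begin{proposition}\label{family}
For each coherent family there is a unique map of models $\theta\colon\widehat V\ra F$ with $\theta(\sum_se_{\alpha(s)}\otimes x_s)=P_\alpha$.
\end{proposition}

\begin{proof}
Every element of $\widehat V(A)$ can be written as $\xi=\sum_se_{\alpha(s)}\otimes\phi(x_s)$ with $\phi\colon SW\ra A$ termwise, by expanding it in the basis $e_i\otimes U$. We must put $\theta(\xi)=F(\phi)P_\alpha$. This will be natural once we know that it depends only on $\xi$.

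Given a function $\beta\colon\tilde S\ra S$ of finite sets, let $C$ have generators $y_t$ for $t\in\tilde S$, with the non-empty fibres of $\beta$ as blocks. Define termwise maps
\begin{displaymath}
d\colon SW\ra C,\quad x_s\mapsto\sum_{\beta(t)=s}y_t;\qquad d'\colon\tilde SW\ra C,\quad x_t\mapsto y_t.
\end{displaymath}
A cube projection of $C$ picks out a subset $S'\subseteq\tilde S$ on which $\beta$ is injective, and it takes both $F(d)P_\alpha$ and $F(d')P_{\alpha\beta}$ to $P_{\alpha\beta|S'}$. Hence these two points are equal. So for any termwise $\psi\colon C\ra A$, the pairs $(\alpha,\psi d)$ and $(\alpha\beta,\psi d')$ give the same $\xi$ and the same point of $F(A)$.

We apply this three times to a pair $(\alpha,\phi)$. First we separate the terms of each $\phi(x_s)$, which we may do as they meet pairwise. Each $\phi(x_s)$ then becomes a non-zero multiple of one monomial $U_s$. Next, in the other direction, we merge the indices with the same $\alpha(s)$ and $U_s$. Then we repeat the first step, to discard the indices whose coefficient has become zero. What remains is the pair read off from the basis expansion of $\xi$, which is unique up to a bijection of $S$.
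\end{proof}

\begin{proposition}\label{coords}
If $2\neq0$ in $k$, every smooth pointed model $F$ is isomorphic to $\widehat V$, where $V=F(W)$.
\end{proposition}

\begin{proof}
We build a coherent family by induction on $|S|$. There is no choice when $S$ is empty, and for $S=\{s\}$ we take $P_\alpha=e_{\alpha(s)}$. For $|S|\geq2$, pick one $\alpha$ in each isomorphism class of sets over $I$. By Proposition \ref{fill} there is a point $P_\alpha$ with the required restrictions to proper subsets.

If $s\neq t$ and $\alpha(s)=\alpha(t)$, then $P_\alpha|s$ and $P_\alpha|t$ correspond under the bijection replacing $t$ by $s$. So by Proposition \ref{symm} the transposition of $s$ and $t$ fixes $P_\alpha$. These transpositions generate the automorphism group of $\alpha$. We can therefore transport $P_\alpha$ unambiguously to the rest of its class, which completes the induction.

The resulting map $\theta\colon\widehat V\ra F$ is bijective at $k$. At $W$ it is linear and takes $e_i\otimes x$ to $e_i$, so it is bijective there too. By Proposition \ref{exact}, the five lemma and induction on $n$, the map $T_P\ra T_{\theta P}$ is bijective for all $P\in\widehat V(nW)$. Since $F((n+1)W)$ is the disjoint union of the tangent spaces at the points of $F(nW)$, another induction shows that $\theta$ is bijective at all cubes. By preservation of pullback powers it is bijective everywhere.
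\end{proof}

\subsection{Functors on all Weil algebras}

The tangent limits are built from pullbacks along surjections; for instance $v$ is the pullback of $\eta$ along $W\otimes\epsilon$. So a functor $\weil\ra\set$ that preserves pullbacks along surjections restricts to a model.

\begin{definition}
A functor $G\colon\weil\ra\set$ is \emph{smooth} if it preserves pullbacks along surjections and restricts to a smooth model.
\end{definition}

We recall a device from \cite{schl}. A \emph{small extension} is a surjection $A'\ra A$ whose kernel is spanned by one non-zero element $s$. Then $s\fm_{A'}=0$, and every non-invertible surjection is a composite of small extensions. The map $(a,\epsilon(a)+bx)\mapsto(a,a+bs)$ is an isomorphism $A'\times_kW\cong A'\times_AA'$. For smooth $G$ it induces a bijection
\begin{equation}\label{torsor}
G(A')\times_{G(k)}G(W)\ \cong\ G(A')\times_{G(A)}G(A'),
\end{equation}
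which commutes with the first projections and is natural in $G$.

Let $\Delta$ be a finite non-empty set of products of powers of variables $t_i$, closed under taking divisors. Write $A_\Delta$ for the quotient of the polynomial algebra by all the products not in $\Delta$, and $A_\mu$ when $\Delta$ is the set of divisors of $\mu$. We have $A_{\Delta\cup\Delta'}=A_\Delta\times_{A_{\Delta\cap\Delta'}}A_{\Delta'}$. So for smooth $G$, a point of $G(A_\Delta)$ is the same as a compatible family of points of $G(A_\mu)$ for $\mu\in\Delta$.

\begin{proposition}\label{lift}
Let $G$ be smooth, and let $\mu=\prod t_i^{n_i}$ have degree $n\geq1$, with $\prod n_i!\neq0$ in $k$. Then $G(A_\mu)\ra G(A_\mu/(\mu))$ is surjective. There is a map $A_\mu\ra nW$ for which $G(A_\mu)\ra G(A_\mu/(\mu))\times G(nW)$ is injective.
\end{proposition}

\begin{proof}
Divide the generators of $nW$ into groups of sizes $n_i$, and send $t_i$ to the sum of the $i$-th group. This takes $\mu$ to $(\prod n_i!)\,x_1\cdots x_n$. The square
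\begin{equation*}
\xymatrix{
A_\mu\ar[r]\ar[d] & nW\ar[d]\\
A_\mu/(\mu)\ar[r] & nW/(x_1\cdots x_n)}
\end{equation*}
therefore identifies the kernels of the vertical surjections, so it is a pullback, and $G$ preserves it. A point of $G(nW/(x_1\cdots x_n))$ is a family as in Proposition \ref{fill}. Hence $G$ takes the right side to a surjection, and so also the left.
\end{proof}

\begin{proposition}\label{equiv}
Let $k$ have characteristic zero. Every smooth functor $\weil\ra\set$ is a coproduct of functors $\widehat V$, and so preserves surjections and finite connected limits. Restriction is an equivalence from the category of smooth functors to that of smooth models.
\end{proposition}

\begin{proof}
It suffices to treat pointed functors throughout.

Let $G$ be smooth and pointed, and choose a basis $(e_i)$ of $V=G(W)$. Choose compatible points of the sets $G(A_\mu)$ by induction on the degree of $\mu$. For $\mu=t_i$ take $e_i$. In higher degree, the points already chosen give a point of $G(A_\mu/(\mu))$, which lifts by Proposition \ref{lift}. We obtain compatible points of all the $G(A_\Delta)$. Now $\widehat V$ is the directed union of the representables $\weil(A_\Delta,-)$, where $f$ corresponds to $\sum e_i\otimes f(t_i)$. So we have a map $\theta\colon\widehat V\ra G$, bijective at $k$ and at $W$.

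Suppose $\theta$ is bijective at $A$, and let $A'\ra A$ be a small extension. Every fibre of $\widehat V(A')\ra\widehat V(A)$ is non-empty, so by (\ref{torsor}) it is mapped bijectively to the corresponding fibre of $G(A')\ra G(A)$. By induction on dimension, $\theta$ is invertible. This proves the first assertion.

Restriction is essentially surjective by Proposition \ref{coords}. It remains to show that a map of models $\theta\colon\widehat V\ra\widehat{V'}$ has exactly one extension to $\weil$.

For existence, let $f_n(v_1,\dots,v_n)\in V'$ be the coefficient of $x_1\cdots x_n$ in $\theta(\sum v_s\otimes x_s)$. Naturality for permutations and diagonal maps shows that $f_n$ is symmetric and respects scalars in each variable. Naturality for the two projections and the sum $(n-1)W\otimes W^2\ra nW$ shows that it is additive in each variable. Extend $f_n$ to be $A$-multilinear, and for $\xi\in V\otimes\fm_A$ form the Taylor series
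\begin{displaymath}
\theta'(\xi)=\sum_{n\geq1}\frac1{n!}f_n(\xi,\dots,\xi).
\end{displaymath}
The sum is finite, and is natural for all maps of Weil algebras. At $\xi=\sum_{s\in S}v_s\otimes x_s$ it equals
\begin{displaymath}
\sum_{\emptyset\neq S'\subseteq S}f_{|S'|}\big((v_s)_{s\in S'}\big)\otimes\prod_{s\in S'}x_s,
\end{displaymath}
which is $\theta(\xi)$ by naturality for restrictions. So $\theta'$ extends $\theta$, by the uniqueness in Proposition \ref{family}.

For uniqueness, let $J=k[t_1,\dots,t_r]/(t_1,\dots,t_r)^{n+1}$. Map $J$ to the $n$-fold tensor power of $W^r$ by sending $t_i$ to the sum of the $i$-th generators of the $n$ blocks. The image of $\prod t_i^{n_i}$, for $\sum n_i\leq n$, is $\prod n_i!$ times the sum of the basis elements that use an $i$-th generator exactly $n_i$ times for each $i$. So the map is injective. Since $\widehat{V'}$ preserves injections, two extensions of $\theta$ agree at $J$. Every Weil algebra is a quotient of some $J$, and $\widehat V$ preserves surjections, so they agree everywhere.
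\end{proof}

\section{From Tangent Structure to all Weil Algebras}

\subsection{Constructing a functor $\Psi\colon\weil\ra\End(\cm)$}

\begin{theorem}\label{allweil}
Let $k$ be a field of characteristic zero, and let $\cm$ have a split $k$-linear tangent structure with classifying functor $\Phi$. Then $\Phi$ extends, uniquely up to unique isomorphism, to a strong monoidal functor
\begin{displaymath}
\Psi\colon\weil\ra\End(\cm)
\end{displaymath}
that preserves pullbacks along surjections. Moreover:
\begin{enumerate}
\item $\Psi$ preserves all finite connected limits;
\item $\Psi$ takes surjections to pointwise split epimorphisms;
\item for each $A$ and $X$ there is an isomorphism $\Psi(A)X\cong T^{(\dim\fm_A)}X$ over $X$.
\end{enumerate}
Consequently, up to isomorphism, split $k$-linear tangent structures on $\cm$ correspond to strong monoidal functors $\weil\ra\End(\cm)$ satisfying \textnormal{(1)} and \textnormal{(2)}.
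\end{theorem}

\begin{proof}
Call $G\colon\weil\ra\cm$ \emph{smooth} if $\cm(Z,G-)$ is smooth for every $Z\in\cm$. By Proposition \ref{equiv}, this holds exactly when $G$ preserves pullbacks along surjections and takes surjections to split epimorphisms, and $G$ then preserves all finite connected limits. That proposition and the Yoneda lemma also give the following principle.
\begin{quote}
$(*)$ If $G$ and $G'$ are smooth, every natural transformation between their restrictions to $\teil$ extends uniquely to $\weil$.
\end{quote}

\subsubsection{Step 1: The objects $X^A$}
For $Z,X\in\cm$, the model $\cm(Z,\Phi(-)X)$ is smooth, because $\Phi(q\otimes A)_X=q_{\Phi(A)X}$ has a section. By Proposition \ref{equiv} it extends to a smooth functor on $\weil$, functorially in $Z$ and $X$. Letting $Z$ vary, we get presheaves $X^A$ on $\cm$, functorial in $A$ and $X$, and represented by $\Phi(A)X$ naturally in $A\in\teil$.

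We show by induction that $X^A\cong T^{(r)}X$ over $X$, where $r=\dim\fm_A$. Suppose this holds for $A$, and let $A'\ra A$ be a small extension. The map $X^{A'}\ra X^A$ is surjective at every $Z$, and $X^A$ is representable, so the map has a section. By (\ref{torsor}),
\begin{displaymath}
X^{A'}\times_XTX\cong X^{A'}\times_{X^A}X^{A'}
\end{displaymath}
over $X^{A'}$. Pulling back along the section gives an isomorphism
\begin{equation}\label{trivial}
X^A\times_XTX\cong X^{A'}\qquad\text{over }X^A.
\end{equation}
The left side is $T^{(r+1)}X$, as required.

We may thus regard $X^A$ as an object of $\cm$, and put $\Psi(A)X=X^A$. Each functor $X^{(-)}$ is smooth, so (1), (2) and (3) hold.

\subsubsection{Step 2: Applying $\Phi(A)$}
Fix $A\in\teil$. We claim that $B\mapsto\Phi(A)(X^B)$ is smooth. It takes surjections to split epimorphisms, since every functor preserves those. For pullbacks along surjections it suffices, by pasting, to consider $C'=C\times_BB'$ with $B'\ra B$ a small extension. By (\ref{trivial}) there are pullback squares
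\begin{equation*}
\xymatrix{
X^{C'}\ar[r]\ar[d] & X^{B'}\ar[r]\ar[d] & TX\ar[d]^{p_X}\\
X^C\ar[r] & X^B\ar[r] & X.}
\end{equation*}
By (3), the right square and the outer rectangle are each isomorphic to a pullback $T^{(r+1)}X=T^{(r)}X\times_XTX$. These are preserved by $\Phi(A)$, because $\Phi$ preserves tangent limits. Hence so is the left square.

\subsubsection{Step 3: The monoidal structure}
Tensoring with a Weil algebra preserves surjections and pullbacks, so $X^{A\otimes B}$ is smooth in each of $A$ and $B$. The monoidal structure of $\Phi$ gives natural isomorphisms
\begin{equation}\label{mon}
(X^B)^A\cong X^{A\otimes B}
\end{equation}
for $A,B\in\teil$. For fixed $A\in\teil$, both sides are smooth in $B$ by Step 2. So $(*)$ extends (\ref{mon}) to all $B\in\weil$, and by uniqueness the extension is natural in $A\in\teil$ and in $X$. For fixed $B\in\weil$, both sides are smooth in $A$. So $(*)$ extends (\ref{mon}) again, naturally in all three variables.

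The associativity axiom compares two natural maps $((X^C)^B)^A\ra X^{A\otimes B\otimes C}$. By (\ref{mon}) both sides are smooth in each variable, and the two maps agree when $A,B,C\in\teil$. Applying $(*)$ to one variable at a time, they agree everywhere. The unit axioms follow in the same way.

\subsubsection{Step 4: Uniqueness}
Let $\Psi'$ be another strong monoidal extension that preserves pullbacks along surjections. Each $\Psi'(-)X$ is smooth by definition. By $(*)$, the identification of $\Psi$ and $\Psi'$ on $\teil$ extends to a unique natural isomorphism. This is monoidal by $(*)$ applied in two variables.

Finally, a strong monoidal functor satisfying (1) and (2) restricts to a $k$-linear tangent structure by Theorem \ref{classify}, and this is split because $q$ is surjective. By uniqueness the two constructions are mutually inverse.
\end{proof}

\begin{remark}
The map $q_{\Phi(A)X}$ is isomorphic to $\Phi(A)q_X$. So in any $k$-linear tangent category the split objects form a full subcategory closed under each $\Phi(A)$, to which the theorem applies. The theorem does not say which structures with non-split objects admit an extension; Theorem \ref{sharp} shows that some do not.
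\end{remark}

\subsection{Positive characteristic}

\begin{proposition}
Over a field of characteristic $r>0$ there is a split $k$-linear tangent structure whose classifying functor has no extension to $\weil$ preserving pullbacks along surjections.
\end{proposition}

\begin{proof}
Let $\cm$ be the full subcategory of split objects of $\ce$. It contains the terminal model $1$, which represents evaluation at $k$. It also contains $X=\widehat k$, since the evident linear section of $q$ induces a section of $q_X$.

The $r$-th elementary symmetric polynomials in the generators of the cubes form a coherent family in $X$. By Proposition \ref{family} they define a map $\gamma\colon X\ra X$, the $r$-th divided power. It sends $\sum a_UU$ to the $r$-th elementary symmetric polynomial in the summands $a_UU$. In particular $\gamma$ vanishes on $X(nW)$ for $n<r$. On the other hand, $\gamma(\xi)=x_1\cdots x_r$ for any $\xi\in X(rW)$ with linear part $x_1+\dots+x_r$.

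Suppose an extension $\Psi$ exists, and put $G(A)=\cm(1,\Psi(A)X)$. Then $G$ is a smooth pointed functor extending $X$, and $\gamma$ extends to an endomorphism of $G$. Write $0$ for the image of the point of $G(k)$ in any $G(A)$, and let $A_n=k[t]/(t^{n+1})$.

By Proposition \ref{lift}, the point $P_1=t\in G(A_1)=\fm_W$ lifts successively to points $P_n\in G(A_n)$ for $n<r$. By the injectivity in that proposition and induction on $n$, we have $\gamma(P_n)=0$. In characteristic $r$ there is a homomorphism
\begin{displaymath}
\phi\colon A_{r-1}\ra rW,\qquad t\mapsto x_1+\dots+x_r.
\end{displaymath}
Put $\xi=G(\phi)P_{r-1}$, so that $\gamma(\xi)=0$ by naturality. The composite of $\phi$ with each restriction $rW\ra W$ is the truncation $A_{r-1}\ra A_1$. Hence $\xi$ has linear part $x_1+\dots+x_r$, and $\gamma(\xi)\neq0$. This is a contradiction.
\end{proof}

\subsection{The functor $\Psi$ and synthetic differential geometry}

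With $\Psi$ in hand, the usual construction of a topos applies. The site below is modelled on those of Dubuc \cite{dubuc} and Garner \cite{garner}.

\begin{corollary}
Let $\cm$ be a small split $k$-linear tangent category, where $k$ has characteristic zero. There are a presheaf topos, a commutative $k$-algebra $R$ in it, and a full embedding $\iota$ of $\cm$ into it, with the following properties. For all Weil algebras $B$ over $k$ and all $X\in\cm$ there are natural isomorphisms
\begin{displaymath}
R^{\spec B}\cong R\otimes B,\qquad(\iota X)^{\spec B}\cong\iota(\Psi(B)X).
\end{displaymath}
Each $\iota X$ is microlinear, in the sense that $B\mapsto(\iota X)^{\spec B}$ preserves finite connected limits.
\end{corollary}

\begin{proof}
Let $\cd$ have as objects the pairs $(Z,A)$ with $Z\in\cm$ and $A\in\weil$. A map $(Z,A)\ra(X,B)$ is a pair $f\colon Z\ra X^A$, $g\colon B\ra A$. Its composite with $(f',g')\colon(X,B)\ra(Y,C)$ consists of $gg'$ and
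\begin{displaymath}
Z\xrightarrow{\ f\ }X^A\xrightarrow{\ (f')^A\ }(Y^B)^A\cong Y^{A\otimes B}\longrightarrow Y^A,
\end{displaymath}
where the last map is induced by $(\id,g)\colon A\otimes B\ra A$. The identities come from the units $k\ra A$, and the category axioms follow from the monoidality of $\Psi$.

Among the presheaves on $\cd$, let $R(Z,A)=A$, so that $(\spec B)(Z,A)=\weil(B,A)$. Let $\iota X$ be represented by $(X,k)$; then $\iota$ is full and faithful. Since $\otimes$ is the coproduct of $\weil$, the product of $\spec B$ with the representable at $(Z,A)$ is represented by $(Z,A\otimes B)$. Therefore
\begin{displaymath}
G^{\spec B}(Z,A)\cong G(Z,A\otimes B)
\end{displaymath}
for every presheaf $G$. For $G=R$ this is $A\otimes B$, which is the Kock--Lawvere axiom. For $G=\iota X$ it is $\cm(Z,X^{A\otimes B})\cong\cm(Z,(X^B)^A)$, which gives the second isomorphism. It preserves finite connected limits in $B$ by Theorem \ref{allweil}(1).
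\end{proof}

\end{document}
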